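\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Second order regularizing effect]{Second order regularizing effect for weakly coupled systems of Hamilton-Jacobi equations without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lipschitz solutions to weakly coupled systems of Hamilton-Jacobi equations need not become semiconcave with linear modulus. We prove that, for Tonelli Hamiltonians with an arbitrary coupling and in every dimension, the semiconcavity estimate survives in $L^2$ up to a factor $|h|^{-o(1)}$, and that the gradient instantly enters $W^{s,1}$ for all $s<1$. These exponents are optimal. For mechanical systems in dimension at most two the gradient is $BV$. For cooperative couplings it is $SBV$ in every dimension, and the absolutely continuous part of the Hessian lies in weak $L^2$.
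\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The subject of this paper is the regularity of solutions $\bu=(u_1,\dots,u_m)$ to the Cauchy problem
\begin{equation}\label{HJs}
\left\{\begin{array}{ll}
\partial_tu_i+H_i(x,\partial_xu_i,\bu)=0, & (x,t)\in M\times(0,\infty),\\
u_i(x,0)=\varphi_i(x), & x\in M,\ 1\le i\le m,
\end{array}\right.
\end{equation}
on the torus $M=\mathbb{T}^n$. The Hamiltonians are of Tonelli type and Lipschitz in $\bu$, see (H1)-(H3) in Section 2.2. No sign is imposed on $\partial H_i/\partial u_j$.

Such systems were first studied under monotonicity conditions: see \cite{EL,IK} for well-posedness, \cite{DZ} for weak KAM theory, and \cite{DSZ} for minimizers and regularizing properties in the linearly coupled case. Jin, Wang and Yan \cite{JWY} dispensed with monotonicity by means of an implicit variational formula. Later work on nonlinear or non-monotone couplings includes \cite{MN,Ni}.

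For a single equation, convexity regularizes in two stages. Continuous data first become Lipschitz, which is Lions' regularizing effect \cite{L}. Lipschitz data then become semiconcave with linear modulus \cite{O,CS}:
\begin{equation}\label{sc}
\delta_h^2u(x,t):=u(x+h,t)+u(x-h,t)-2u(x,t)\le C|h|^2/t.
\end{equation}
Thus the gradient gains a full derivative and belongs to $BV$. It is even $SBV$, that is, its derivative has no Cantor part \cite{ADL,BDR,BT}.

The first stage was extended to a class of systems in \cite{JWY}. There the solution is also shown to be semiconcave with some modulus, by treating $\bu$ as a Lipschitz coefficient in each equation (compare \cite{CC}). That point of view leads to $\delta_h^2u_i\le C|h|^{3/2}$, and so to $\partial_xu_i\in W^{s,1}$ for $s<\frac12$. We know of no better estimate for general couplings when $n\ge2$. The pointwise bound cannot be improved: a concave corner of one component can create a singularity $|x|^{3/2}$ in another (Section 6.2). So \eqref{sc} is false for systems.

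We show that the second stage takes place all the same. Throughout, $\bu$ is a viscosity solution of \eqref{HJs} which is Lipschitz on $M\times[0,T]$. This holds whenever $\varphi$ is Lipschitz (Lemma \ref{lip}). For the Hamiltonians of \cite[Theorem 1.2]{JWY} and continuous $\varphi$, it holds after any positive shift of time. Constants depend on $\bu$ only through its $W^{1,\infty}$ norm.

\begin{theorem}\label{main}
Assume (H1)-(H3). For all $1\le i\le m$, $0<t\le T$ and $0<|h|\le1$,
\begin{equation}\label{est}
\big\|\delta_h^2u_i(\cdot,t)\big\|_{L^1(M)}+\big\|(\delta_h^2u_i(\cdot,t))^+\big\|_{L^2(M)}
\le\frac{C|h|^2}{t}\,e^{(n+3)\sqrt{\log(1/|h|)}}.
\end{equation}
In particular $\partial_xu_i(\cdot,t)\in W^{s,1}(M)$ for every $s\in(0,1)$. More generally, $\partial_xu_i(\cdot,t)\in W^{s,q}(M)$ whenever $s>0$, $q\ge1$ and $sq<1$.
\end{theorem}

\begin{remark}
The last factor in \eqref{est} grows more slowly than any power of $1/|h|$. Neither $L^1$ nor $L^2$ can be replaced by a Lebesgue space with a larger exponent, and some unbounded factor is necessary in the $L^2$ bound. See Section 6.2.
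\end{remark}

In low dimension we reach the endpoint for mechanical systems, the model case of \cite{JWY}. The coupling is still arbitrary.
\begin{itemize}
\item[\bf(HQ)] Each $H_i$ is smooth and $H_i(x,p,\bu)=h_i(x,p)+P_i(x,\bu)$, where $h_i(x,\cdot)$ is a polynomial of degree two.
\end{itemize}

\begin{theorem}\label{bv}
Assume $n\le2$, (H1)-(H3) and (HQ). Then $\partial_xu_i(\cdot,t)\in BV(M)$ for all $i$ and $0<t\le T$, with total variation at most $C/t$.
\end{theorem}

More is true, in every dimension, if the coupling is cooperative:
\begin{itemize}
\item[\bf(HC)] $\partial H_i/\partial u_j\le0$ for $j\ne i$.
\end{itemize}
This is weaker than the monotonicity of \cite{EL,IK}, since $\partial H_i/\partial u_i$ is left free.

\begin{theorem}\label{sbv}
Assume (H1)-(H3) and (HC). Then $u_i$ is locally semiconcave with linear modulus on $M\times(0,T)$, its space-time gradient $Du_i$ belongs to $SBV_{loc}$, and $\partial_xu_i(\cdot,t)\in SBV(M)$ for a.e. $t$. Moreover, if $0<t_1<t_2<T$, the density $\nabla^2u_i$ of the absolutely continuous part of $D^2u_i$ satisfies
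\begin{equation}\label{weak2}
\big|\{z\in M\times(t_1,t_2):|\nabla^2u_i(z)|>\lambda\}\big|\le C(t_1,t_2)\,\lambda^{-2},\qquad\lambda>0.
\end{equation}
In general $\nabla^2u_i\notin L^2_{loc}$.
\end{theorem}

\begin{remark}
The $SBV$ theorems of \cite{BDR,BT} treat one equation with a smooth Hamiltonian, and \cite{BC} treats systems of conservation laws in one space variable. They give a countable set of exceptional times, which we do not recover. We also leave open whether the gradient is $BV$ for non-cooperative couplings outside the setting of Theorem \ref{bv}.
\end{remark}

The main obstacle was pointed out in \cite{JWY}: when $m\ge2$ there is no flow of characteristics. Minimizing curves still exist, and a violation of \eqref{sc} at the end of such a curve forces large second differences of $\bu$ along it. But the curves can branch, so that many of them draw on one small region, and this information cannot simply be summed. Adapting Mather's crossing lemma \cite{M} to rough Lagrangians, we show that branching forces large second differences at a larger scale. A covering argument through $\sqrt{\log(1/|h|)}$ scales then closes the estimate.

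Section 2 contains the notation and the results we need from \cite{JWY}. Section 3 studies the minimizing curves. Theorems \ref{main} and \ref{bv} are proved in Sections 4 and 5. Section 6 contains the proof of Theorem \ref{sbv} and the examples.

\section{Preliminaries}

\subsection{Notations}
We identify functions on $M=\R^n/\mathbb{Z}^n$ with periodic functions, and lift curves to $\R^n$ when convenient. The Euclidean norm and the Lebesgue measure are denoted by $|\cdot|$, and the maximum norm of $\R^m$ by $\|\cdot\|$. The second difference $\delta^2_\zeta$ is defined as in \eqref{sc}, also for space-time increments $\zeta$.

Let $\kappa$ bound the supremum and the Lipschitz constant of $\bu$ on $M\times[0,T]$. Unless stated otherwise, constants depend only on $n,m,T,\kappa$ and the $H_i$. The letter $C$ may change from line to line.

\subsection{Assumptions}
Each $H_i\in C^2(T^*M\times\R^m)$ satisfies:
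\begin{enumerate}[\bf(H1)]
\item $\partial_p^2H_i$ is positive definite;
\item $H_i(x,p,\bu)/|p|\to\infty$ as $|p|\to\infty$;
\item $|H_i(x,p,\bu)-H_i(x,p,\bw)|\le\Theta\|\bu-\bw\|$ for a constant $\Theta$.
\end{enumerate}
The Legendre transform $L_i(x,v,\bu)$ is of class $C^2$ and has the same three properties.

\subsection{Viscosity solutions and their representation}
A continuous $\bu$ is a viscosity solution of \eqref{HJs} if each $u_i$ is a viscosity solution of the scalar problem with Hamiltonian $H_i(x,p,\bu(x,t))$. For continuous $\bw$ put
\[
\mathbb{A}_\varphi[\bw]_i(x,t)=\inf_{\gamma(t)=x}\Big\{\varphi_i(\gamma(0))+\int_0^tL_i\big(\gamma(s),\dot\gamma(s),\bw(\gamma(s),s)\big)ds\Big\},
\]
the infimum being over absolutely continuous curves. This is the viscosity solution of the scalar problem with Hamiltonian $H_i(x,p,\bw(x,t))$. For $\gamma:[a,b]\to M$ let
\[
A_i(\gamma)=\int_a^bL_i\big(\gamma(s),\dot\gamma(s),\bu(\gamma(s),s)\big)ds.
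\]

\begin{proposition}[{\cite[Theorem 1.1, Propositions 3.1 and 3.2]{JWY}}]
The iterates $\bw^k=\mathbb{A}^k_\varphi[0]$ converge locally uniformly to the unique viscosity solution $\bu$. Every absolutely continuous $\gamma:[a,b]\to M$ satisfies
\begin{equation}\label{dom}
u_i(\gamma(b),b)-u_i(\gamma(a),a)\le A_i(\gamma).
\end{equation}
For every $(x,t)$ there is a curve on $[0,t]$, ending at $x$, for which equality holds.
\end{proposition}

A curve giving equality in \eqref{dom} is said to be \emph{calibrated} by $u_i$. Its restrictions are calibrated too.

\begin{lemma}\label{lip}
If $\varphi$ is Lipschitz, the $\bw^k$ are equi-Lipschitz on $M\times[0,T]$. Hence $\bu$ is Lipschitz there.
\end{lemma}

\begin{proof}
The $\bw^k$ are uniformly bounded on bounded time intervals. Constant curves and superlinearity give $\|\bw^{k+1}(\cdot,\tau)-\varphi\|_\infty\le C\tau$. Splitting curves at time $\tau$, we get
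\[
\|\bw^{k+1}(\cdot,t+\tau)-\bw^{k+1}(\cdot,t)\|_\infty\le C\tau+\Theta\int_0^t\|\bw^k(\cdot,s+\tau)-\bw^k(\cdot,s)\|_\infty ds.
\]
By induction the left side is at most $C\tau e^{\Theta t}$. A segment of unit speed gives $w^{k+1}_i(y,t+|x-y|)\le w_i^{k+1}(x,t)+C|x-y|$, and the bound in $x$ follows.
\end{proof}

\begin{lemma}\label{taylor}
Let $\Lambda(z,v,\bw)$ be of class $C^2$, let $v\pm\eta$ stay in a fixed compact convex set, and let $z\pm\zeta\in M\times[0,T]$. Then
\begin{multline*}
\sum_\pm\Lambda\big(z\pm\zeta,v\pm\eta,\bu(z\pm\zeta)\big)=\sum_\pm\Lambda\big(z,v\pm\eta,\bu(z)\big)\\
+\partial_{\bw}\Lambda\big(z,v,\bu(z)\big)\cdot\delta^2_\zeta\bu(z)+O\big(|\zeta|^2+|\zeta||\eta|\big).
\end{multline*}
\end{lemma}

\begin{proof}
Put $X=(z,\bu(z))$ and $X_\pm=(z\pm\zeta,\bu(z\pm\zeta))$, so that $|X_\pm-X|\le C|\zeta|$. Then
\[
\Lambda(X_\pm,v\pm\eta)=\Lambda(X,v\pm\eta)+\partial_X\Lambda(X,v)(X_\pm-X)+O(|\zeta|^2+|\zeta||\eta|).
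\]
Add these identities and use $X_++X_--2X=(0,\delta^2_\zeta\bu(z))$.
\end{proof}

\section{Regularity and crossing of calibrated curves}

Fix $i$ and write $L=L_i$, $A=A_i$. All curves are defined on subintervals of $[0,T]$. The first lemma follows from a classical argument. It shows that the Lipschitz regularity in \cite[Corollary 1.1]{JWY} can be improved.

\begin{lemma}\label{c11}
There is $V$ such that every calibrated curve $\xi$ satisfies $|\dot\xi|\le V$ and has a $V$-Lipschitz derivative.
\end{lemma}

\begin{proof}
On any subinterval $I$ we have
\[
\int_I\big((\kappa+1)|\dot\xi|-C\big)ds\le A(\xi|_I)\le\kappa\int_I(|\dot\xi|+1)ds,
\]
so $|\dot\xi|\le C$. Put $p(s)=\partial_vL(\xi,\dot\xi,\bu(\xi,s))$. For a smooth compactly supported variation $\phi$, \eqref{dom} gives
\[
0\le A(\xi+\eps\phi)-A(\xi)\le\eps\int\langle p,\dot\phi\rangle ds+C|\eps|\int|\phi|ds+o(\eps).
\]
Thus $|\int\langle p,\dot\phi\rangle|\le C\int|\phi|$, and $p$ is $C$-Lipschitz. Finally $\dot\xi=\partial_pH_i(\xi,p,\bu(\xi,s))$.
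\end{proof}

We measure second differences at scale $r>0$ by
\[
O_r(x,t)=\max_{|y-x|\le r,\ |h|\le r}\|\delta_h^2\bu(y,t)\|,\qquad
S_{i,r}(x,t)=\max_{|y-x|\le r,\ |h|\le r}\delta_h^2u_i(y,t).
\]
Note that $0\le S_{i,r}\le O_r\le2\kappa r$.

\begin{lemma}\label{one}
There is $C_0$ such that, if $\xi$ is calibrated on $[t-\tau,t]$ and $|h|\le r\le\tau$, then
\[
\delta_h^2u_i(\xi(t),t)\le C_0\frac{r^2}{\tau}+C_0\int_{t-\tau}^tO_r(\xi(s),s)\,ds.
\]
\end{lemma}

\begin{proof}
Let $\theta(s)=(s-t+\tau)/\tau$. By \eqref{dom}, the left side is at most $A(\xi+\theta h)+A(\xi-\theta h)-2A(\xi)$. Apply Lemma \ref{taylor} with $\zeta=(\theta h,0)$ and $\eta=h/\tau$.
\end{proof}

Using only $O_r\le2\kappa r$ and $\tau=\sqrt r$, one gets the bound $C|h|^{3/2}$ mentioned in the introduction. The next lemma says that two calibrated curves can meet and separate only where $\bu$ is rough. The exchange of endpoints in its proof is the device of Mather \cite{M}.

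\begin{lemma}\label{cross}
There are $c_1\in(0,\frac12]$ and $\tau_*>0$ with the following property. Let $\xi_1,\xi_2:[s-\tau,s+\tau]\to\R^n$ be calibrated by $u_i$, with $\tau\le\tau_*$. Suppose that, for some $\rho>0$,
\[
|\xi_2(s)-\xi_1(s)|\le c_1\rho,\qquad\max|\xi_2-\xi_1|\ge\rho.
\]
Then
\[
\Omega:=\int_{s-\tau}^{s+\tau}O_\rho(\xi_1(\sigma),\sigma)\,d\sigma\ge c_1\frac{\rho^2}{\tau}.
\]
\end{lemma}

\begin{proof}
Decreasing $\tau$ strengthens the conclusion. We may therefore assume $|\xi_2-\xi_1|\le\rho$, with equality at an endpoint. Put
\[
c=\tfrac12(\xi_1+\xi_2),\quad d=\tfrac12(\xi_2-\xi_1),\quad d_\pm=d(s\pm\tau),\quad d_0=d(s).
\]
Then $|d|\le\rho/2$, $\max|d_\pm|=\rho/2$ and $|d_0|\le c_1\rho/2$. Since $|\dot d|\le V$, we have $\rho\le4V\tau$. By the parallelogram law there is a sign $\iota=\pm1$ with $|d_++\iota d_-|\ge\rho/2$. Let $\tilde d$ be the affine curve from $\iota d_-$ to $d_+$. Its velocity is $\bar\eta=(d_+-\iota d_-)/(2\tau)$, and $|\bar\eta|\le\rho/(2\tau)\le 2V$.

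For a curve $e$ let $F(e)=A(c+e)+A(c-e)-2A(c)$. The pair $c\pm\tilde d$ has the same initial points and the same final points as the pair $\xi_1,\xi_2$, up to order. Hence \eqref{dom} gives
\begin{equation}\label{exch}
F(d)\le F(\tilde d).
\end{equation}

Define
\[
f_\sigma(\eta)=\sum_\pm L\big(c(\sigma),\dot c(\sigma)\pm\eta,\bu(c(\sigma),\sigma)\big)-2L\big(c(\sigma),\dot c(\sigma),\bu(c(\sigma),\sigma)\big)
\]
and $f=f_s$. The function $f$ is even, vanishes at $0$, and satisfies $C^{-1}I\le D^2f\le CI$ on $\{|\eta|\le2V\}$. By Lemma \ref{c11} and the uniform continuity of $\partial_v^2L$ on compact sets, $|f_\sigma(\eta)-f(\eta)|\le\eps(\tau)|\eta|^2$ on this ball. Here $\eps(\tau)$ denotes a quantity that tends to $0$ with $\tau$, independently of the curves.

Let $e$ be $d$ or $\tilde d$. Then $\|\delta^2_{e(\sigma)}\bu(c(\sigma),\sigma)\|\le O_\rho(\xi_1(\sigma),\sigma)$. Lemma \ref{taylor}, together with $\rho|\dot e|\le\tau|\dot e|^2+\rho^2/\tau$ and $|\dot e|^2\le Cf(\dot e)$, yields
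\[
\Big|F(e)-\int f(\dot e)\,d\sigma\Big|\le\eps(\tau)\Big(\int f(\dot e)\,d\sigma+\frac{\rho^2}\tau\Big)+C\Omega.
\]
Since $\int f(\dot{\tilde d})=2\tau f(\bar\eta)\le C\rho^2/\tau$, we deduce from \eqref{exch} that, for small $\tau$,
\begin{equation}\label{up}
\int f(\dot d)\,d\sigma\le2\tau f(\bar\eta)+\eps(\tau)\frac{\rho^2}\tau+C\Omega.
\end{equation}
On the other hand, Jensen's inequality on each half of the interval and the evenness of $f$ give
\begin{align*}
\int f(\dot d)\,d\sigma&\ge\tau f\Big(\frac{d_+-d_0}\tau\Big)+\tau f\Big(\frac{d_0-d_-}\tau\Big)\\
&\ge\tau f\Big(\frac{d_+}\tau\Big)+\tau f\Big(\frac{-\iota d_-}\tau\Big)-Cc_1\frac{\rho^2}\tau\\
&\ge2\tau f(\bar\eta)+\frac{|d_++\iota d_-|^2}{C\tau}-Cc_1\frac{\rho^2}\tau.
\end{align*}
The last step uses the uniform convexity of $f$. Comparing with \eqref{up}, we obtain $(C^{-1}-Cc_1-\eps(\tau))\rho^2/\tau\le C\Omega$. It remains to choose $c_1$ and $\tau_*$ small.
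\end{proof}

\section{Regularizing effect for arbitrary couplings}

We first show that, after integration, the one-sided quantity controls the two-sided one.

\begin{lemma}\label{two}
For all $r>0$ and $t\in[0,T]$,
\[
\int_MO_r(x,t)\,dx\le C\sum_{i=1}^m\int_MS_{i,4r}(x,t)\,dx.
\]
\end{lemma}

\begin{proof}
Fix $i$ and $x$, and write $g=u_i(\cdot,t)$ and $S=S_{i,4r}(x,t)$. Rescale a fixed smooth even probability density to obtain $\psi$, supported in $B_r$. Put
\[
\tilde\psi=2^{-n}\psi(\cdot/2),\qquad G=g*\psi*\psi,\qquad\tilde G=g*\tilde\psi*\tilde\psi.
\]
Let $y\in B_{2r}(x)$. Average the inequalities $\delta_k^2g(y)\le S$ and $\delta_k^2g(y+k)\le S$ in $k$ against $\psi*\psi$. This gives
\[
G(y)-S/2\le g(y)\le2G(y)-\tilde G(y)+S,
\]
so that $|g-G|\le S+|G-\tilde G|$ on $B_{2r}(x)$.

If $\chi$ is even and has mean zero, then $g*\chi=\frac12\int\delta_k^2g\,\chi(k)dk$. Apply this in $G-\tilde G=g*(\psi-\tilde\psi)*(\psi+\tilde\psi)$ and in $D^2G=g*D^2\psi*\psi$. On $B_{2r}(x)$ we get
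\[
|G-\tilde G|+r^2|D^2G|\le a(x):=Cr^{-2n}\int_{B_{4r}(x)}\int_{B_{2r}}|\delta_k^2g(y')|\,dk\,dy'.
\]
Therefore $|\delta_h^2g(y)|\le C(S+a(x))$ for $|y-x|\le r$ and $|h|\le r$. Since $\delta^2_kg$ has mean zero on $M$, for $|k|\le2r$ we have
\[
\|\delta_k^2g\|_{L^1}=2\|(\delta_k^2g)^+\|_{L^1}\le2\int_MS_{i,4r}(x,t)\,dx.
\]
Thus $\int_Ma\le C\int_MS_{i,4r}$, and the lemma follows on summing over $i$.
\end{proof}

For $0<r\le1$ set
\[
E(r)=e^{\sqrt{\log(1/r)}},\qquad I_r(t)=\sup_{\rho\ge r}\frac1{\rho^2}\int_MO_\rho(x,t)\,dx.
\]
Note that $I_r(t)\le2\kappa/r$. The following distributional estimate is the heart of the proof.

\begin{proposition}\label{dist}
There is $C_1$ such that the following holds with $N=C_1E(r)^{n+2}$. If $0<r\le1$, $r\le\rho\le4$, $0<t\le T$ and $\lambda\ge N/t$, then
\[
\big|\{x\in M:S_{i,\rho}(x,t)>\lambda\rho^2\}\big|\le\frac N{\lambda^2}\sup_{[t-N/\lambda,\,t]}I_r.
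\]
\end{proposition}

\begin{proof}
Call the set on the left $Z$. It is empty unless $\lambda\rho<2\kappa$, which we assume. Put $\tau=2\max\{C_0,\kappa\}/\lambda$, so that $\tau\ge\rho$ and $C_0/\tau\le\lambda/2$. Let
\[
K=2E(r)/c_1\ge4,\qquad\rho_j=K^j\rho,\qquad\tau_j=2^j\tau,
\]
and let $J\ge0$ be the first index with $\rho_{J+1}>\diam M$. Since $\log K\ge\log4+\sqrt{\log(1/r)}$, we have $J\le C+\sqrt{\log(1/r)}$. Hence $2^J\le CE(r)$. If $C_1$ is large, it follows that
\[
\tau_J\le\min\{N/\lambda,\tau_*\}\le t.
\]

For $0\le j\le J$, let $Y_j$ be the set of endpoints $\xi(t)$ of those curves $\xi$, calibrated by $u_i$ on $[0,t]$, which satisfy
\begin{equation}\label{heavy}
\int_{t-\tau_j}^tO_{\rho_j}(\xi(s),s)\,ds\ge c_1\frac{\rho_j^2}{\tau_j}.
\end{equation}
By Lemma \ref{one} and the choice of $\tau$, every point of $Z$ lies within distance $\rho$ of $Y_0$.

Choose a maximal subset $Y_j'\subset Y_j$ whose points are at mutual distance at least $\rho_{j+1}$. For each of its points fix a curve satisfying \eqref{heavy}. We call a point of $Y_j'$ \emph{isolated} if, at every time in $[t-\tau_j,t]$, its curve is at distance greater than $2\rho_j$ from the other chosen curves of level $j$. The set $Y_J'$ has at most one point, which is then isolated.

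\smallskip
\emph{A point of $Y'_j$ which is not isolated belongs to $Y_{j+1}$.} Indeed, let $\xi_1$ be its curve. There are another chosen curve $\xi_2$, a time $s\in[t-\tau_j,t]$ and lifts to $\R^n$ such that
\[
|\xi_2(s)-\xi_1(s)|\le2\rho_j\le c_1\rho_{j+1},\qquad|\xi_2(t)-\xi_1(t)|\ge\rho_{j+1}.
\]
Apply Lemma \ref{cross} on $[2s-t,t]\subset[t-\tau_{j+1},t]$. It shows that $\xi_1$ satisfies \eqref{heavy} at level $j+1$.

\smallskip
Starting from a point of $Z$, we can thus pass to nearby points of $Y'_0,Y_1',\dots$ until we meet an isolated one, say at level $j$. The distance travelled is at most $\rho_0+\dots+\rho_{j+1}\le2\rho_{j+1}$. If $n_j$ is the number of isolated points of level $j$, we conclude that
\begin{equation}\label{cover}
|Z|\le CK^n\sum_{j=0}^Jn_j\rho_j^n.
\end{equation}

For each $s\in[t-\tau_j,t]$, the balls $B_{\rho_j}(\xi(s))\subset M$ around the curves of the isolated points of level $j$ are disjoint. Each has measure at least $\rho_j^n/C$, because $\rho_j\le\max\{4,\diam M\}$. On each of them $O_{2\rho_j}(\cdot,s)\ge O_{\rho_j}(\xi(s),s)$. By \eqref{heavy},
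\[
\frac{n_j\rho_j^n}C\cdot\frac{\rho_j^2}{\tau_j}\le\int_{t-\tau_j}^t\int_MO_{2\rho_j}\,dx\,ds\le4\rho_j^2\tau_j\sup_{[t-N/\lambda,\,t]}I_r.
\]
Inserting this in \eqref{cover} gives $|Z|\le CK^n4^J\tau^2\sup I_r$. Since $K^n4^J\tau^2\le CE(r)^{n+2}\lambda^{-2}$, the proposition follows.
\end{proof}

\textit{Proof of Theorem \ref{main}:}
Fix $r=|h|$ and let $Q=\sup_{0<t\le T}tI_r(t)$, which is finite. Let $R\ge2$ and $r\le\rho\le4$. We integrate Proposition \ref{dist} over $\lambda\ge RN/t$ and use $|M|=1$ for smaller $\lambda$:
\[
\frac1{\rho^2}\int_MS_{i,\rho}(x,t)\,dx\le\frac{RN}t+\frac tR\sup_{[t/2,t]}I_r\le\frac{RN}t+\frac{2Q}R.
\]
By Lemma \ref{two}, this bounds $\rho^{-2}\int_MO_\rho$ for $r\le\rho\le1$, up to a constant factor. For $\rho\ge1$ that quantity is at most $2\kappa$. Multiplying by $t$, we obtain
\[
Q\le CRN+CTQ/R.
\]
Choosing $R$ large, independently of $r$, gives $Q\le CN$. The $L^1$ bound follows, since $|\delta_h^2u_i|\le O_r$.

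Next, $(\delta_h^2u_i)^+\le S_{i,r}\le2\kappa r$. Proposition \ref{dist} with $\rho=r$ and $\lambda\ge2N/t$ yields
\[
\frac1{r^4}\int_MS_{i,r}^2\,dx\le\frac{4N^2}{t^2}+\frac{4NQ}t\log^+\frac{\kappa t}{rN}\le\frac{CN^2}{t^2}\Big(1+\log\frac1r\Big).
\]
As $1+\log(1/r)\le E(r)^2$, this proves \eqref{est}.

By the characterization of fractional Sobolev spaces through second differences, $u_i(\cdot,t)\in W^{1+\sigma,1}$ for all $\sigma\in(0,1)$. Finally, $\partial_xu_i$ is bounded and $W^{\sigma,1}\cap L^\infty\subset W^{\sigma/q,q}$.\qed

\section{$BV$ regularity in a model problem}

We write $\|D_x^2g\|_{\mathcal M}$ for the total mass of the Hessian of $g$, with value $+\infty$ if it is not a measure. The next lemma is an integrated form of Oleinik's inequality in the plane. Its proof uses the contact set argument of Aleksandrov, Bakelman and Pucci \cite{CaCa}.

\begin{lemma}\label{plane}
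Let $\Sigma$ be a flat two-dimensional torus and $h(x,p)=\frac12a(x)|p|^2+\langle\beta(x),p\rangle$, with $a>0$ and $\beta$ smooth. Let $0<\tau\le T$, let $f$ be Lipschitz, and let $v$ be a Lipschitz viscosity solution of $\partial_tv+h(x,\partial_xv)=f$ on $\Sigma\times[0,\tau]$. Then
\[
\|D_x^2v(\cdot,\tau)\|_{\mathcal M}\le\frac C\tau+C\int_0^\tau\|D_x^2f(\cdot,t)\|_{\mathcal M}\,dt,
\]
where $C$ depends only on $\Sigma,a,\beta,T$, $\|f\|_{W^{1,\infty}}$ and the Lipschitz constant of $v(\cdot,0)$.
\end{lemma}

\begin{proof}
By stability of viscosity solutions and lower semicontinuity of the mass, we may mollify $f$ and $v(\cdot,0)$ in $x$ and add $\eps\Delta v$ to the right side of the equation, with $\eps\le1$ so small that $\eps|\Delta v(\cdot,0)|\le1$. We keep the names $v$ and $f$.

The maximum principle applied to $\partial_tv$ gives $|\partial_tv|\le C$. Bernstein's argument then bounds the gradient. Indeed, at a maximum point of $|\partial_xv|^2$ with $t>0$,
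\[
\tfrac12(\partial_tv+h-f)^2=\tfrac12(\eps\Delta v)^2\le\eps|D_x^2v|^2\le C(1+|\partial_xv|^3),
\]
so $|\partial_xv|\le C$.

Put $X=D_x^2v$ and $b=a\,\partial_xv+\beta$. Differentiating the equation twice, we find
\[
\partial_tX+b\cdot\nabla X+aX^2+YX+XY^T-\eps\Delta X=D_x^2f+O(1),
\]
where $Y$ is a bounded matrix. For a constant $R$ to be chosen, let
\[
\lambda(t)=R/t,\qquad\hat X=X-\lambda I,\qquad\phi=\big(\lambda_{\max}(\hat X)\big)^+.
\]
The function $\phi$ is Lipschitz, semiconvex in $x$, and zero for small $t$. At a point where $\phi>0$, it is touched from below by $\langle\hat Xe,e\rangle$, where $e$ is a unit eigenvector with $Xe=(\phi+\lambda)e$. At a point where $\phi=0$, it is touched from below by $0$. The singular part of $\Delta\phi$ is nonnegative. Hence, in the sense of measures,
\[
\partial_t\phi+b\cdot\nabla\phi-\eps\Delta\phi\le\mathbf 1_{\{\phi>0\}}\Big(-a(\phi+\lambda)^2+C(\phi+\lambda+1)+\frac{\lambda^2}R+|D_x^2f|\Big).
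\]

Divide by $a$ and integrate over $\Sigma$. We have $\dv(b/a)=\Delta v+O(1)$. On $\{\phi>0\}$ we have $\Delta v=\phi+\lambda_{\min}(\hat X)+2\lambda$, because the dimension is two. Therefore
\[
\phi\,\Delta v-(\phi+\lambda)^2=\det\hat X-\lambda^2\qquad\text{on }\{\phi>0\}.
\]
Since $\lambda\ge R/T$, for large $R$ the term $-\lambda^2$ absorbs $C(\lambda+1)+C\lambda^2/R$. Thus
\begin{equation}\label{ode}
\frac d{dt}\int_\Sigma\frac\phi a\le\int_{\{\phi>0\}}\det\hat X+C\int_\Sigma\frac\phi a+C\int_\Sigma|D_x^2f|.
\end{equation}

We claim that the first term on the right is nonpositive. Both $\det X$ and $\tr X$ have integral zero, so $\int_\Sigma\det\hat X=\lambda^2|\Sigma|$. For every $y\in\R^2$, the function $v(x,t)-\frac\lambda2|x-y|^2$ attains its maximum in $x\in\R^2$. At a maximum point, $\phi=0$ and $y=x-\partial_xv/\lambda$. Hence $x\mapsto x-\partial_xv/\lambda$ maps $\{\phi=0\}$ onto $\Sigma$. The area formula gives $\lambda^2|\Sigma|\le\int_{\{\phi=0\}}\det\hat X$, which proves the claim.

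Gronwall's lemma applied to \eqref{ode} now gives $\int_\Sigma\phi(\cdot,\tau)\le C\int_0^\tau\int_\Sigma|D_x^2f|$. Since $\tr X$ has integral zero,
\[
\int_\Sigma|X|\le4\int_\Sigma\lambda_{\max}(X)^+\le4\int_\Sigma\phi+4\lambda|\Sigma|.
\]
Evaluating at $t=\tau$ completes the proof.
\end{proof}

\textit{Proof of Theorem \ref{bv}:}
If $n=1$, we add a dummy variable and the term $\frac12p_2^2$ to each $H_i$. So let $n=2$. The iterates $\bw^k$ of Lemma \ref{lip} are equi-Lipschitz, and $w_i^{k+1}$ solves
\[
\partial_tv+h_i(x,\partial_xv)-h_i(x,0)=f_i^k:=-h_i(x,0)-P_i(x,\bw^k(x,t)).
\]
Let $Q_k=\max_j\sup_{0<t\le T}t\|D_x^2w_j^k(\cdot,t)\|_{\mathcal M}$, so that $Q_0=0$. By the chain rule, $\|D_x^2f_i^k(\cdot,t)\|_{\mathcal M}\le C(1+Q_k/t)$.

The quadratic part of $h_i$ defines a smooth Riemannian metric on $\mathbb{T}^2$. By the uniformization theorem it is conformal to a flat one. So a smooth change of variables, depending only on $h_i$, brings the equation to the form of Lemma \ref{plane}. For equi-Lipschitz functions this changes $1+\|D_x^2\cdot\|_{\mathcal M}$ by a bounded factor. Applying the lemma on $[t-t/R,t]$ with $R\ge2$, we get
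\[
Q_{k+1}\le CR+CTQ_k/R.
\]
For large $R$ this gives $Q_k\le C$ for all $k$. Let $k\to\infty$.\qed

\section{Further results}

\subsection{Cooperative couplings}
We assume (HC) and fix $i$. Points of $M\times[0,T]$ are written $z=(x,t)$, and $D$ is the derivative in $z$. For a Lipschitz curve $\gamma:[a,b]\to M$ let $\Gamma(s)=(\gamma(s),s)$ and
\[
e_\gamma(s)=L_i\big(\gamma(s),\dot\gamma(s),\bu(\Gamma(s))\big)-\frac d{ds}u_i(\Gamma(s)).
\]
By \eqref{dom}, $e_\gamma\ge0$. All curves below have speed at most $C$.

\begin{lemma}\label{st}
We have $\delta^2_\zeta u_i(x,t)\le C|\zeta|^2/t$ whenever $t>0$ and $(x,t)\pm\zeta\in M\times[0,T]$. Moreover, if $a>0$, $|\zeta|\le(b-a)/2$ and $\Gamma(a)\pm\zeta\in M\times[0,T]$, then
\begin{equation}\label{low}
\delta_\zeta^2u_i(\Gamma(a))\ge-C\Big(\frac1{b-a}+\frac1a\Big)|\zeta|^2-C\int_a^be_\gamma\,ds.
\end{equation}
\end{lemma}

\begin{proof}
Let $U=e^{\Theta t}u_i$ and, for $\sigma>0$,
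\[
\Lambda\big((x,t),(v,\sigma),\bw\big)=\sigma e^{\Theta t}\big(L_i(x,v/\sigma,\bw)+\Theta w_i\big).
\]
By (HC) and (H3), $\Lambda$ is nondecreasing in every $w_j$. The $\Lambda$-action does not depend on the parametrization. Along $\Gamma$ it equals $U(\Gamma(b))-U(\Gamma(a))+\int e^{\Theta s}e_\gamma$.

Let $\theta$ be affine on $[a,b]$, with values $0$ and $1$ at the two ends in either order, and let $|\zeta|\le(b-a)/2$. The curves $\Gamma\pm\theta\zeta$ are graphs over time. If they lie in $M\times[0,T]$, their actions bound the increments of $U$ from above. Lemma \ref{taylor} then gives
\begin{multline}\label{var}
\delta^2_{\theta(b)\zeta}U(\Gamma(b))-\delta^2_{\theta(a)\zeta}U(\Gamma(a))\\
\le\frac{C|\zeta|^2}{b-a}+C\int_a^b\Big(\max_j\big(\delta^2_{\theta\zeta}u_j(\Gamma)\big)^++e_\gamma\Big)ds.
\end{multline}
Note also that $\delta^2_\zeta U=e^{\Theta t}\delta^2_\zeta u_i+O(|\zeta|^2)$.

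Fix $\rho>0$. Let $q(t)$ be the supremum of $\delta_\zeta^2u_j(x,t)$ over $j$, $x$ and admissible $|\zeta|\le\rho$, so that $0\le q\le2\kappa\rho$. Let $\tau=t/R$ with $R\ge2$. If $\tau\ge2\rho$, apply \eqref{var} with $\theta(b)=1$ to calibrated curves on $[t-\tau,t]$, for each component. This gives
\[
q(t)\le C\rho^2/\tau+C\tau\sup_{[t/2,t]}q.
\]
If $\tau<2\rho$, the same bound follows from $q\le2\kappa\rho$. For large $R$ we deduce $\sup_ttq(t)\le C\rho^2$, which is the first assertion. Now \eqref{low} is \eqref{var} with $\theta(a)=1$.
\end{proof}

Fix $0<t_1<t_2<T$. From now on constants may depend on $t_1,t_2$, and we work in a fixed neighborhood of $M\times[t_1,t_2]$ on which all $u_j$ are uniformly semiconcave. We use the following facts from \cite[Chapters 3 and 4]{CS}. The superdifferential $D^+u_i(z)$ is upper semicontinuous and is the convex hull of the limits of nearby gradients. It is a singleton exactly off the set $\Sing$ of non-differentiability points. This set is countably $\mathcal H^n$-rectifiable.

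Each limit of gradients $(p,q)$ satisfies $q=-H_i(x,p,\bu(z))$. So the number
\[
g(z)=\diam\{p:(p,q)\in D^+u_i(z)\}
\]
is positive exactly on $\Sing$. Let $F(z)$ be the convex hull of $\{\partial_pH_i(x,p,\bu(z)):(p,q)\in D^+u_i(z)\}$. Following \cite{AC}, a \emph{generalized characteristic} is a Lipschitz curve with $\dot\gamma(s)\in F(\Gamma(s))$ for a.e. $s$. For one equation, cut points are known to propagate along these curves \cite{CCHW,CCHW2}. We need a related fact.

\begin{lemma}\label{prop}
For every generalized characteristic $\gamma:[t_1,t_2]\to M$ there is $t_\gamma\in[t_1,t_2]$ such that $\gamma$ is calibrated on $[t_1,t_\gamma]$ and $\Gamma(s)\in\Sing$ for a.e. $s>t_\gamma$.
\end{lemma}

\begin{proof}
For a.e. $s$ we have $\frac d{ds}u_i(\Gamma(s))=\langle p,\dot\gamma\rangle+q$ for every $(p,q)\in D^+u_i(\Gamma(s))$. Taking a limit of gradients and using Legendre duality,
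\[
e_\gamma=L_i-\langle p,\dot\gamma\rangle+H_i\le C|\dot\gamma-\partial_pH_i|^2\le Cg(\Gamma(s))^2.
\]

Fix $t\in(t_1,t_2]$ and put $\mathcal E(s)=\int_s^te_\gamma$. Write $g=g(\Gamma(s))$. By semiconcavity, for each $\rho>0$ there is a spatial increment $h$ with $|h|=\rho$ and $\delta_h^2u_i(\Gamma(s))\le-g\rho+C\rho^2$. Together with \eqref{low}, this gives
\[
g\rho\le C\rho^2/(t-s)+C\mathcal E(s)\qquad\text{for }\rho\le(t-s)/2.
\]
Taking $\rho$ to be a small multiple of $g\,(t-s)$, we get $g^2\le C\mathcal E(s)/(t-s)$. Hence, with $J=\{s:\Gamma(s)\in\Sing\}$,
\begin{equation}\label{gron}
-\mathcal E'(s)\le C\,\mathbf 1_J(s)\frac{\mathcal E(s)}{t-s}.
\end{equation}

Suppose that $J$ has density zero at $t$. Let $\omega=\sup_{0<t-s\le r}\mathcal E(s)/(t-s)$, which is finite. For small $r$ and $t-s\le r$, \eqref{gron} gives
\[
\mathcal E(s)\le C\omega\,|J\cap[s,t]|\le\tfrac12\omega\,(t-s).
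\]
So $\omega=0$. Gronwall's lemma on $[t_1,t-r]$ then shows that $\gamma$ is calibrated on $[t_1,t]$. Take for $t_\gamma$ the largest time up to which $\gamma$ is calibrated, and use the Lebesgue density theorem.
\end{proof}

Choose $C_*$ so large that $\mathsf N=C_*I-D^2u_i\ge I$ as matrix measures, and put $\mu=\tr\mathsf N$. Then $|D^2u_i|\le C\mu$. We show that $\mu$ is carried by generalized characteristics. The proof combines the divergence-free Newton tensor \cite{R} with the superposition principle \cite{A,BB}.

\begin{lemma}\label{wave}
There is a finite measure $\pi$, supported on generalized characteristics $\gamma:[t_1,t_2]\to M$, such that for all Borel sets $Z\subset M\times(t_1,t_2)$,
\[
\mu(Z)\le\int\big|\{s:\Gamma(s)\in Z\}\big|\,d\pi(\gamma).
\]
\end{lemma}

\begin{proof}
For $P=(p,q)$ put $G(z,P)=q+H_i(x,p,\bu(z))$. Let $u^\eps$ be a space-time mollification of $u_i$, and set
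\[
\mathsf N^\eps=C_*I-D^2u^\eps,\quad\mu^\eps=\tr\mathsf N^\eps,\quad\mathsf T^\eps=\mu^\eps I-\mathsf N^\eps,\quad B^\eps=\partial_PG(z,Du^\eps).
\]
The rows of $\mathsf T^\eps$ are divergence-free, and $\mathsf T^\eps\mathsf N^\eps$ is symmetric and nonnegative. The field $B^\eps$ is Lipschitz, with $DB^\eps=-\partial_P^2G\,\mathsf N^\eps+O(1)$. Therefore
\[
|\dv(\mathsf T^\eps B^\eps)|\le C\tr(\mathsf T^\eps\mathsf N^\eps)+C\mu^\eps.
\]
The right side is bounded in $L^1_{loc}$. Indeed $\mu^\eps$ is, and for a cutoff $\chi\ge0$,
\[
\int\chi\tr(\mathsf T^\eps\mathsf N^\eps)=C_*\int\chi\tr\mathsf T^\eps+\int\langle D\chi,\mathsf T^\eps Du^\eps\rangle\le C_\chi.
\]

By the chain rule,
\[
\mathsf N^\eps B^\eps=C_*B^\eps+(D_zG)(z,Du^\eps)-D\big[G(z,Du^\eps)\big],
\]
where $D_zG=(\partial_xH_i,0)+\sum_j\partial_{u_j}H_i\,Du_j$. Since $G(z,Du_i)=0$ a.e., the last term tends to zero as a distribution. So $\mathsf N^\eps B^\eps$ converges to
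\[
W=C_*\partial_PG(z,Du_i)+(D_zG)(z,Du_i).
\]
This field is in $BV_{loc}$, because all $Du_j$ are bounded and in $BV_{loc}$, and $H_i\in C^2$. Along a subsequence, $\mu^\eps B^\eps\rightharpoonup(b,1)\mu$ for a bounded Borel field $b$. As $\mu^\eps B^\eps=\mathsf T^\eps B^\eps+\mathsf N^\eps B^\eps$, it follows that
\[
\nu:=\partial_t\mu+\dv_x(b\mu)\quad\text{is a Radon measure.}
\]

Mollify once more. Let $\mu_\eps\ge1$, $b_\eps\mu_\eps$ and $\nu_\eps$ be the mollifications of $\mu$, $b\mu$ and $\nu$, so that $\partial_t\mu_\eps+\dv_x(b_\eps\mu_\eps)=\nu_\eps$. The $L^1$ norms of $\mu_\eps$ and $\nu_\eps$ on $M\times[t_1,t_2]$ are bounded. By the equation, so is $\int_M\mu_\eps(x,t_1)dx$. Let $\pi_\eps$ be the image of the measure
\[
\mu_\eps(x,t_1)\,dx\otimes\delta_{t_1}+|\nu_\eps|\,dx\,dt
\]
under the map sending $z$ to the integral curve of $b_\eps$ through $z$, defined on all of $[t_1,t_2]$. Duhamel's formula gives, for continuous $\phi\ge0$,
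\[
\int_{t_1}^{t_2}\!\int_M\phi\,\mu_\eps\,dx\,dt\le\int\!\int_{t_1}^{t_2}\phi(\Gamma(s))\,ds\,d\pi_\eps(\gamma).
\]
The $\pi_\eps$ have bounded mass and live on a compact set of equi-Lipschitz curves. Any weak limit $\pi$ therefore satisfies the asserted inequality.

It remains to identify its support. Fix $z$ and $\eta>0$, and let $F_\eta$ be the closed $\eta$-neighborhood of the convex set $F(z)$. By upper semicontinuity and convexity of $D^+u_i$, the spatial part of $B^\eps$ takes values in $F_\eta$ near $z$ for small $\eps$. The same then holds for $b$, $\mu$-a.e., and for $b_\eps$. So if $\gamma$ is a uniform limit of integral curves of $b_\eps$, then $\dot\gamma(s)\in F(\Gamma(s))$ wherever $\dot\gamma(s)$ exists.
\end{proof}

\textit{Proof of Theorem \ref{sbv}:}
Semiconcavity was proved in Lemma \ref{st}. Let $\bar D(z)$ be the upper density of $\mu$ with respect to Lebesgue measure. Take a generalized characteristic $\gamma$, a time $s\in(t_1,t_\gamma)$, and $z=\Gamma(s)$. The function $\psi=\frac12C_*|\cdot|^2-u_i$ is convex near $z$. By \eqref{low}, $\delta_\zeta^2\psi(z)\le C|\zeta|^2/(t_\gamma-s)$ for small $\zeta$. If $\ell$ is a supporting affine function of $\psi$ at $z$, then
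\[
0\le(\psi-\ell)(z+\zeta)\le C|\zeta|^2/(t_\gamma-s).
\]
Testing $\mu=\Delta(\psi-\ell)$ against cutoffs at small scales gives $\bar D(z)\le C/(t_\gamma-s)$.

Let $Z_\lambda=\{z\in M\times(t_1,t_2):z\notin\Sing,\ \bar D(z)>\lambda\}$. By the last bound and Lemma \ref{prop}, a generalized characteristic spends time at most $C/\lambda$ in $Z_\lambda$. Lemma \ref{wave} gives
\begin{equation}\label{tail}
\mu(Z_\lambda)\le C/\lambda.
\end{equation}

The singular part of $\mu$ is concentrated on $\{\bar D=\infty\}$, hence by \eqref{tail} on $\Sing$. The Cantor part of the derivative of a $BV$ function does not charge sets of $\sigma$-finite $\mathcal H^n$ measure \cite[Proposition 3.92]{AFP}. So $Du_i\in SBV_{loc}$. The statement for a.e. $t$ follows by slicing \cite[Theorem 3.108]{AFP}.

Almost everywhere, $\bar D$ is the density of the absolutely continuous part of $\mu$, and $|\nabla^2u_i|\le C\bar D$. Since $\lambda|Z_\lambda|\le\mu(Z_\lambda)$ and $|\Sing|=0$, \eqref{tail} implies \eqref{weak2}. The last assertion of the theorem is verified below.\qed

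\subsection{Optimality}
The examples have $n=1$ and extend to all dimensions by adding dummy variables. Consider first
\[
H_1=\tfrac12p^2+u_2,\qquad H_2=\tfrac12p^2-\tfrac12\cos^2(\pi x).
\]
This system satisfies (H1)-(H3) and (HQ), but not (HC). Define periodic functions by
\[
u_1(x)=\int_0^{|x|}\sqrt{\frac{2\sin\pi y}\pi}\,dy,\qquad u_2(x)=-\frac{|\sin\pi x|}\pi,\qquad|x|\le\tfrac12.
\]
Each is $C^1$ and solves its equation except at one concave corner. So $\bu$ is a stationary viscosity solution. Near the origin $u_1''\ge c|x|^{-1/2}$ with $c>0$, so \eqref{sc} fails at all times. For small $h>0$ we get, with another $c>0$,
\begin{gather*}
\|(\delta_h^2u_1)^+\|_{L^2}\ge ch^2\sqrt{\log(1/h)},\qquad\|(\delta_h^2u_1)^+\|_{L^q}\ge ch^{\frac32+\frac1q}\quad(q>2),\\
\|\delta_h^2u_2\|_{L^q}\ge ch^{1+\frac1q}\quad(q>1).
\end{gather*}
This proves the claims made after Theorem \ref{main}. The solutions of $\dot\xi=u_1'(\xi)$ near $0$ are calibrated. They can rest at $0$ and leave at any time with unit acceleration. So calibrated curves do branch, and they need not be of class $C^2$.

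Finally, let $m=1$ and $H=\frac12p^2$. Take a smooth periodic $\varphi$ with $\varphi''\ge-1$, equal to $-x^2/2$ for $|x|\le r$. The solution is classical for $t<1$, and $\partial_x^2u=-1/(1-t)$ for $|x|\le r(1-t)$. Thus $\nabla^2u$ is not square integrable near $(0,1)$.

\end{document}
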